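# The optimal sector for the linearized Navier–Stokes–Korteweg system on the half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito constructed $\mathcal R$-bounded solution operators for the Korteweg resolvent problem on $\mathbb R^N_+$ with no-slip boundary condition, for $\operatorname{Re}\lambda>0$. We determine, for all admissible coefficients, the exact angle of the largest sector to which this result extends. The sector can be strictly smaller than in the whole space, because of a damped surface wave. We prove that this wave is unique up to symmetries and determine when it occurs. Up to the optimal angle we obtain $\mathcal R$-bounds with Muckenhoupt weights, resolvent estimates in $L_1$ and $L_\infty$, and a bounded $H^\infty$-calculus.

## 1. Introduction and results

Let $\Omega=\mathbb R^N_+$, $N\ge2$. We study

$$
\begin{cases}
\lambda\rho+\operatorname{div}u=d&\text{in }\Omega,\\
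\lambda u-\mu\Delta u-\nu\nabla\operatorname{div}u-\kappa\nabla\Delta\rho=f&\text{in }\Omega,\\
-\partial_N\rho=g,\quad u=h&\text{on }\partial\Omega,
\end{cases}\tag{1}
$$

under the assumption

$$\mu>0,\qquad \alpha:=\mu+\nu>0,\qquad\kappa>0.\tag{2}$$

Write $\Sigma_\varepsilon=\{\lambda\ne0:|\arg\lambda|<\pi-\varepsilon\}$ and $D^m_\lambda v=(\lambda^{(m-j)/2}\nabla^jv)_{j=0}^m$.

Let $a_1,a_2$ be the roots of $a^2-\alpha a+\kappa$. If $\alpha^2\ge4\kappa$, order them as $0<a_1\le a_2$ and put $\theta=0$. Otherwise write $a_1=\sqrt\kappa e^{-i\theta}$ and $a_2=\sqrt\kappa e^{i\theta}$ with $0<\theta<\pi/2$. Then $\Sigma_\theta$ is the largest sector on which the whole-space symbol is invertible.

### Known results

For $\mu,\nu,\kappa>0$, $h=0$ and $1<q<\infty$, Saito [S1] proved unique solvability of (1) for $\operatorname{Re}\lambda>0$. His solution operators

$$(D^1_\lambda d,f,D^2_\lambda g)\mapsto(D^3_\lambda\rho,D^2_\lambda u),$$

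and their images under $\lambda\partial_\lambda$, are $\mathcal R$-bounded on $L_q(\Omega)$ over this half-plane. A perturbation argument extends such estimates to $\Sigma_\varepsilon$ for an unspecified $\varepsilon$ close to $\pi/2$.

Kotschote [K] had proved maximal $L_p$-regularity under (2). Saito [S2] treated uniform $C^3$ domains for large $\lambda$. Kobayashi, Murata and Saito [KMS] included the pressure and obtained estimates on the closed right half-plane in bounded domains, and away from $\lambda=0$ in exterior domains. For these three papers I follow the accounts in [MM, GKT]. Giga, Kajiwara and Tsuda [GKT] point out that sectoriality is hard to obtain by form methods and is not covered by the theory of diagonally dominant block operators.

For free boundary conditions, [S3, MM] obtain $\Sigma_\varepsilon$ for $\varepsilon$ above an unspecified constant in $(\theta,\pi/2)$.

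### The critical angle

Using principal square roots, put

$$
t_j=\sqrt{1+\lambda/a_j},\qquad S=t_1+t_2,\qquad \Psi=1-S^{-2},\qquad W=-\Big(\lambda+\alpha+\frac\kappa\lambda\Big).
$$

We will see that surface waves of unit tangential frequency are governed by the equation

$$W(\lambda)=\mu\Psi(\lambda).\tag{3}$$

Let $\Sigma^+=\{0<\arg\lambda<\pi-\theta\}$ and $\mathbb D_+=\{|\lambda|<\sqrt\kappa,\ \operatorname{Im}\lambda>0\}$.

**Theorem 1.** *Assume (2). Equation (3) has at most one root $\lambda_*$ in $\Sigma^+$. Put $\vartheta=\pi-\arg\lambda_*$ if this root exists, and $\vartheta=\theta$ otherwise.*

*(a) We have $\theta\le\vartheta\le\max\{\theta,\pi/6\}$. In particular, $\vartheta=\theta$ if $\alpha^2\le3\kappa$.*

*(b) Let $\alpha^2>3\kappa$, and define $\mu_c=\mu_c(\alpha,\kappa)$ by*

$$\frac1{\mu_c}=\max_{0<x<|a_1|}\frac{\Psi(-x)}{W(-x)}.$$

*If $\mu\ge\mu_c$, then $\vartheta=\theta$. If $\mu<\mu_c$, then (3) has exactly one root $\lambda_\circ$ in $\mathbb D_+$, and $\vartheta=\max\{\theta,\pi-\arg\lambda_\circ\}$. Moreover,*

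$$0.9\,\frac{\alpha\kappa}{\alpha^2-\kappa}<\mu_c\le\frac{\alpha\kappa}{\alpha^2-\kappa}<\frac\alpha2.$$

Thus $\vartheta=\theta$ whenever $\nu\le\mu$. If $\alpha^2\ge4\kappa$, then $\vartheta>\theta=0$ exactly when $\mu<\mu_c$.

**Example.** For $\kappa=1$ and $\alpha=2$, equation (3) becomes

$$4(1+\lambda)^3+\mu\lambda(3+4\lambda)=0.$$

The discriminant is $16\mu^2(9\mu^2+35\mu-27)$, so $\mu_c=(13\sqrt{13}-35)/18$. For $(\mu,\nu)=(2/5,8/5)$ the cubic is a multiple of $(\lambda+2)(10\lambda^2+14\lambda+5)$. Hence $\lambda_*=(-7+i)/10$ and $\vartheta=\arctan(1/7)$, although $\theta=0$.

### The main theorem

Let $1<q<\infty$ and let $w\in A_q(\mathbb R^N)$ be a Muckenhoupt weight. Write $L=L_q(\Omega,w\,dx)$, and $H^m$ for the corresponding Sobolev spaces, with any number of components.

Let $X$ be the closure in $L$ of $\{(\nabla d,f):d\in H^1,\ f\in L\}$. In the variables $(v,u)=(\nabla\rho,u)$, the operator associated with (1) is

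$$A(v,u)=(\nabla\operatorname{div}u,\ -\mu\Delta u-\nu\nabla\operatorname{div}u-\kappa\nabla\operatorname{div}v),$$

with domain $\{(v,u)\in X\cap H^2:\ v_N=0,\ u=0\text{ on }\partial\Omega\}$.

**Theorem 2.** *Assume (2) and let $\vartheta<\varepsilon<\pi/2$.*

*(i) There are holomorphic maps $\mathcal A:\Sigma_\vartheta\to\mathcal L(L,H^3)$ and $\mathcal B:\Sigma_\vartheta\to\mathcal L(L,H^2)$ such that, for $(d,f,g,h)\in H^1\times L\times H^2\times H^2$, the unique solution of (1) in $H^3\times H^2$ is*

$$(\rho,u)=(\mathcal A(\lambda),\mathcal B(\lambda))\,(D^1_\lambda d,f,D^2_\lambda g,D^2_\lambda h).$$

*For every $n\ge0$, the family $\{(\lambda\partial_\lambda)^n(D^3_\lambda\mathcal A(\lambda),D^2_\lambda\mathcal B(\lambda)):\lambda\in\Sigma_\varepsilon\}$ is $\mathcal R$-bounded on $L$.*

*(ii) If $g=h=0$, then $(\nabla\rho,u)=\mathcal U(\lambda)(\nabla d,f)$, where $\{(\lambda\partial_\lambda)^nD^2_\lambda\mathcal U(\lambda):\lambda\in\Sigma_\varepsilon\}$ is $\mathcal R$-bounded on $L$ for every $n$. For $\lambda\in\Sigma_\varepsilon$ and all $1\le r\le\infty$,*

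$$|\lambda|\,\|(\nabla\rho,u)\|_{L_r(\Omega)}+|\lambda|^{1/2}\|(\nabla^2\rho,\nabla u)\|_{L_r(\Omega)}\le C\|(\nabla d,f)\|_{L_r(\Omega)}.$$

*(iii) The operator $A$ is sectorial on $X$ and has a bounded $H^\infty$-calculus on $\{|\arg z|<\varepsilon\}$.*

*(iv) The angle $\vartheta$ is optimal. If $w=1$, $\lambda\neq 0$ and $|\arg\lambda|=\pi-\vartheta$, then no estimate $\|u\|_L\le C_\lambda(\|d\|_{H^1}+\|f\|_L)$ holds for all solutions with $g=h=0$, and $-\lambda\in\sigma(A)$.*

*(v) For real coefficients and $w=1$, condition (2) is necessary for the bounds in (i), even on $\{\operatorname{Re}\lambda>0\}$.*

Saito's theorem is the part of (i) with $\nu>0$, $w=1$, $h=0$, $n\le1$ and $\operatorname{Re}\lambda>0$. The principal new result is the determination of the exact angle, including the possibility $\vartheta>\theta$. To my knowledge, the weighted estimates, the endpoint estimates and the $H^\infty$-calculus are new even on smaller sectors.

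The reflection step in Section 3 is taken from [S1]. Deducing $\mathcal R$-bounds from weighted estimates is a standard device, used for the Stokes operator by Fröhlich [F]. Splitting the functional calculus into a multiplier and a boundary kernel follows [DHP].

## 2. Surface waves: proof of Theorem 1

For $\lambda\in\Sigma_\theta\cup\{0\}$, and with $y=1+k^2$, define

$$\ell(\lambda)=\frac1{2\pi}\int_{\mathbb R}\Big(\frac{k^2}{\lambda+\mu y}+\frac{\lambda}{\lambda^2+\alpha\lambda y+\kappa y^2}\Big)\frac{dk}y.\tag{4}$$

This function will serve as the Lopatinskii determinant. It is positive on $[0,\infty)$, and $\ell(\bar\lambda)=\overline{\ell(\lambda)}$.

Dividing $\lambda,\mu,\alpha$ by $\sqrt\kappa$, we assume in this section that $\kappa=1$. Put $P=t_1t_2$ and $\omega=\sqrt{1+\lambda/\mu}$. Then

$$P^2=-\lambda W,\qquad (t_1^2-1)(t_2^2-1)=\lambda^2.$$

The residue theorem gives $2\lambda\ell=\omega-1+Q$, where

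$$Q=\frac1\pi\int_{\mathbb R}\frac{\lambda^2\,dk}{y(\lambda^2+\alpha\lambda y+y^2)}=\frac{(t_1-1)(t_2-1)(S+1)}{PS}.\tag{5}$$

Formula (5) holds whenever $\operatorname{Re}t_1,\operatorname{Re}t_2>0$; coinciding poles are covered by continuity. Since $2-Q=(t_1+1)(t_2+1)(S-1)/(PS)$, we obtain

$$Q(2-Q)=-\frac{\lambda\Psi}W,\qquad(\omega-1+Q)(\omega+1-Q)=\frac{\lambda\,(W-\mu\Psi)}{\mu W}.\tag{6}$$

**Lemma 3.** *We have $\operatorname{Im}\Psi>0$ on $\Sigma^+$. If $\theta<\pi/4$, the same holds on $\overline{\mathbb D_+}\setminus\mathbb R$.*

*Proof.* Since $\operatorname{Re}S>0$ on these sets, it suffices to show $\operatorname{Im}S>0$. This is clear at points of $\Sigma^+$ with $\arg\lambda\ge\theta$, where $\operatorname{Im}t_1>0$ and $\operatorname{Im}t_2\ge0$. That settles the case $\theta=0$.

Let $\theta>0$. By connectedness, it is enough to show that $S$ is not real at the remaining points. At such a point, either $\operatorname{Re}\lambda>0$, or $|\lambda|\le1$ and $\theta<\pi/4$. We have

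$$t_1-t_2=\frac{2i\lambda\sin\theta}S,\qquad S^2+(t_1-t_2)^2=4+4\lambda\cos\theta.$$

If $S$ is real, taking imaginary parts gives $S^2\cos\theta=-2\sin^2\theta\,\operatorname{Re}\lambda$. This excludes $\operatorname{Re}\lambda>0$.

If $|\lambda|\le1$, then $\operatorname{Re}t_j^2\ge0$, so $|t_1-t_2|\le S$ and $S^2\ge2|\lambda|\sin\theta$. It follows that $\cos\theta\le\sin\theta$, a contradiction. ∎

**Lemma 4.** *A point $\lambda\in\Sigma^+$ is a zero of $\ell$ if and only if it solves (3). In that case $|\lambda|<1$ and $\arg\lambda>2\pi/3$.*

*Proof.* By (6), every zero of $\ell$ solves (3). Conversely, let $\lambda$ solve (3), and put $\phi=\arg\lambda$. Lemma 3 gives $\operatorname{Im}W>0$, so $|\lambda|<1$.

Write $z=\lambda/y=re^{i\phi}$, where $r<1$. The integrand in (5) equals $\lambda y^{-2}(z+\alpha+z^{-1})^{-1}$, and

$$z+\alpha+z^{-1}=(\alpha+2r\cos\phi)+(r^{-1}-r)e^{-i\phi}.$$

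Both coefficients are positive, because $\alpha\ge2\cos\theta$ and $\cos\phi>-\cos\theta$. So the integrand, and hence $Q$, lies in the open convex cone of arguments $(\phi,2\phi)$.

Now $\arg(1+\omega)\in(0,\phi/2)$, so $Q\ne1+\omega$. By (6), $\ell(\lambda)=0$ and $Q=1-\omega$. Finally, $1-\omega=-\lambda/(\mu(1+\omega))$ has argument in $(\pi+\phi/2,\pi+\phi)$. This forces $2\phi>\pi+\phi/2$. ∎

**Lemma 5.** *Every root of (3) in $\Sigma^+$ satisfies $\arg\lambda>5\pi/6$.*

*Proof.* Suppose not. By Lemma 4, $\lambda=-re^{-i\delta}$ with $r<1$, $\theta<\delta$ and $\pi/6\le\delta<\pi/3$.

Put $\delta_1=\delta-\theta$ and $\delta_2=\delta+\theta$. Then $t_j^2=1-r|a_j|^{-1}e^{-i\delta_j}$ has argument $\beta_j\in(0,\pi-\delta_j)$. Since $\mu\Psi=P^2/(-\lambda)$ and $\operatorname{Im}\Psi>0$,

$$\psi:=\arg\Psi=\delta+\beta_1+\beta_2\in(\pi/6,\pi).$$

The angle $\gamma=\arg S^2$ lies between $\beta_1$ and $\beta_2$, so $0<\gamma<\psi-\pi/6$. The identity $\operatorname{Im}(e^{-i\psi}\Psi)=0$ reads

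$$|S|^2=\cos\gamma+\cot\psi\,\sin\gamma.$$

Consequently, if $b\ge0$ and $\cot\psi\le b$, then

$$|S|^2\le\sqrt{1+b^2},\qquad \operatorname{Im}S^2\le\tfrac12\big(b+\sqrt{1+b^2}\big).\tag{7}$$

Moreover, $|S|^2\le\sqrt2$ in all cases. For $\psi\ge\pi/4$ this follows from (7). For $\psi<\pi/4$ we have $\gamma<\pi/12$, so $|S|^2\le2\sin(\gamma+\pi/6)<\sqrt2$.

*Case $\theta=0$.* Here $|t_j|^2\ge\sin\delta\ge1/2$, so

$$|S|^2\ge1+\cos\frac{\beta_1-\beta_2}2>1.$$

By (7) with $b=0$, this forces $\psi<\pi/2$. Then $|\beta_1-\beta_2|<\pi/3$, so $|S|^2>1+\sqrt3/2>\sqrt2$, a contradiction.

*Case $\theta>0$.* Here $|a_j|=1$, and we have three inequalities:

$$\cot\psi\le\sqrt3\,\frac{1-r}{1+r},\qquad|S|\ge\sqrt{1-r}+\sqrt{1-\tfrac{\sqrt3}2r},\qquad\operatorname{Im}S^2\ge\tfrac{\sqrt3}2r.$$

The first follows from $W=(r+r^{-1})\cos\delta-2\cos\theta+i(r^{-1}-r)\sin\delta$ and $\cos\theta>\cos\delta$. The second follows from $\operatorname{Re}t_j\ge(\operatorname{Re}t_j^2)^{1/2}$. For the third, $\operatorname{Im}P>0$ gives $\operatorname{Im}S^2\ge2r\cos\theta\sin\delta\ge r\sin2\delta$.

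Each range of $r$ now gives a contradiction.

- If $r\le3/5$, then $|S|^2\ge4(1-r)\ge8/5>\sqrt2$.
- If $3/5<r\le3/4$, then (7) with $b=\sqrt3/4$ gives $|S|^2\le\sqrt{19}/4<1.09$. The second inequality gives $|S|>1.09$.
- If $r>3/4$, then (7) with $b=\sqrt3/7$ gives $\operatorname{Im}S^2\le(\sqrt3+\sqrt{52})/14<0.64$. The third inequality gives $\operatorname{Im}S^2>3\sqrt3/8>0.64$. ∎

**Proof of Theorem 1.** If $\alpha^2\le3$, then $\theta\ge\pi/6$, and Lemma 5 shows that $\Sigma^+$ contains no root.

Let $\alpha^2>3$, so that $\theta<\pi/6$. By Lemmas 4 and 5, it suffices to prove the bounds on $\mu_c$ and to show that $\mathbb D_+$ contains exactly one root if $\mu<\mu_c$ and none otherwise.

*Bounds on $\mu_c$.* For $0<x<|a_1|$, the numbers $\Psi(-x)$ and $Q(-x)$ are real, and $W(-x)>0$. By (6),

$$\chi(x):=\frac{\Psi(-x)}{W(-x)}=\frac{Q(-x)(2-Q(-x))}x\le\frac1x,\qquad\chi(0+)=0.$$

Put $x_0=\alpha/(\alpha^2-1)$. Then $x_0<\alpha/2$ and $1-x_0/a_j=a_j^2/(\alpha^2-1)$. These two facts give $x_0<|a_1|$ for $\theta>0$ and for $\theta=0$, respectively.

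At $\lambda=-x_0$ we have $t_j=a_j/\sqrt{\alpha^2-1}$, so $PS(1-Q)=S^2-P-1=0$. Thus $Q(-x_0)=1$ and $\chi(x_0)=1/x_0$. Hence $\chi$ attains its maximum in $(0,x_0]$, and $\mu_c\le x_0$.

By (5) and $2x_0<\alpha$, the function $Q(-x)/x^2$ is positive and increasing on $(0,x_0]$. With $s=x/x_0\le1$ we get $0<Q(-x)\le s^2$, and so

$$x_0\chi(x)\le s(2-s^2)\le\tfrac43\sqrt{2/3}<\tfrac{10}9.$$

*Uniqueness.* The function $W$ maps $\mathbb D_+$ conformally onto the upper half-plane $\mathbb H$. By Lemma 3, $\Theta=\mu\Psi\circ W^{-1}$ is a holomorphic self-map of $\mathbb H$. Its fixed points correspond to the roots of (3) in $\mathbb D_+$.

The map $\Theta$ extends to a continuous self-map of the closure of $\mathbb H$ in the Riemann sphere, with $\Theta(\infty)=3\mu/4$. So it is not the identity. By the Schwarz lemma it has at most one fixed point in $\mathbb H$.

*Existence for $\mu<\mu_c$.* By Brouwer's theorem, (3) has a solution in $\overline{\mathbb D_+}$, with boundary values taken from inside. We exclude each part of the boundary.

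- At $0$ we have $W=\infty$ and $\Psi=3/4$. On $(0,1]$ we have $W<0<\Psi$.
- On the open semicircle, $W$ is real and $\operatorname{Im}\Psi>0$.
- On $(-|a_1|,0)$ we have $\mu\Psi/W\le\mu/\mu_c<1$. If $\theta>0$, this extends by continuity to $-1$, where $W=2-\alpha>0$.
- If $\theta=0$, then at $-a_1$ we have $W=0$ and $S^2=1-a_1/a_2\ne1$. On $[-1,-a_1)$ we have $t_1\in i(0,\infty)$ and $t_2>0$, so $\operatorname{Im}\Psi>0$, while $W$ is real.

The solution therefore lies in $\mathbb D_+$.

*Nonexistence for $\mu\ge\mu_c$.* Let $x_1\in(0,|a_1|)$ be the smallest solution of $\mu\chi(x)=1$, and put $\zeta_1=W(-x_1)$. The function $x\mapsto W(-x)$ has negative derivative on $(0,1)$. Hence $\Theta$ extends holomorphically across $\zeta_1$, with $\Theta(\zeta_1)=\zeta_1$ and $\Theta(\zeta)<\zeta$ for real $\zeta>\zeta_1$. Thus $\Theta'(\zeta_1)\le1$.

By Julia's boundary Schwarz lemma, a self-map other than the identity that has an interior fixed point has derivative greater than $1$ at every such boundary fixed point. So $\Theta$ has no fixed point in $\mathbb H$. ∎

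Returning to general $\kappa$, Lemma 4 and the definition of $\vartheta$ give

$$\ell(\lambda)\ne0\qquad\text{for }\lambda\in\Sigma_\vartheta\cup\{0\}.\tag{8}$$

## 3. Construction of the resolvent

Fix $\varepsilon\in(\vartheta,\pi/2)$. All estimates below are uniform in $\lambda\in\overline{\Sigma_\varepsilon}\setminus\{0\}$. Write $\tau=|\lambda|^{1/2}+|\xi'|$ and $y^*=(y',-y_N)$.

### 3.1 Tools

Constants in weighted estimates depend on $w$ only through an upper bound for its $A_q$ constant. We use three standard results; see [GR, Chapter IV] and [G, Chapter 7].

- The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L_q(w)$ for $w\in A_q$.
- A Fourier multiplier satisfying $|\partial^\beta m(\xi)|\le C_\beta|\xi|^{-|\beta|}$ for all $\beta$ is bounded on $L_q(w)$ for $w\in A_q$.
- (Extrapolation.) Suppose a family of pairs satisfies $\|F_1\|_{L_2(w)}\le C\|F_2\|_{L_2(w)}$ for every $w\in A_2$, with constants as above. Then it satisfies the corresponding inequality in $L_q(w)$ for all $1<q<\infty$ and $w\in A_q$.

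We may assume that $w$ is even in $x_N$. Indeed, a cube meeting $\partial\Omega$ lies in a symmetric cube of twice the side length. So the even extension of $w|_\Omega$ is in $A_q$, with controlled constant.

**Lemma 6.** *The integral operator on $\Omega$ with kernel $|x-y^*|^{-N}$ is bounded on $L$.*

*Proof.* Put $R=|x-y^*|$. If $R<z_N<2R$ and $|z'-x'|<R$, then $x$ and $y$ both belong to $B_z=B(z,3z_N)$. Hence

$$|x-y^*|^{-N}\le C\int_\Omega z_N^{-2N}\,1_{B_z}(x)1_{B_z}(y)\,dz.$$

Therefore

$$\iint|x-y^*|^{-N}|F_1(y)F_2(x)|\,dx\,dy\le C\int_\Omega\mathcal MF_1\,\mathcal MF_2\,dz.$$

Now use Hölder's inequality and the maximal theorem in $L_q(w)$ and $L_{q'}(w^{1-q'})$. ∎

**Lemma 7.** *Let $l\in\{0,\frac12\}$ and $s>0$. Suppose $|\partial^\beta_{\xi'}b(\xi')|\le C_\beta\tau^{1-l-|\beta|}e^{-c\tau s}$ for all $\beta$. Then, with $R=|z'|+s$,*

$$|\mathcal F^{-1}_{\xi'}b(z')|\le CR^{l-N}(1+|\lambda|^{1/2}R)^{-1}.$$

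*Proof.* Put $\tau_j=2^j|\lambda|^{1/2}$. Decompose $b$ smoothly into a piece supported in $|\xi'|\le2\tau_0$ and pieces supported where $|\xi'|\sim\tau_j$, $j\ge1$. Integration by parts bounds the inverse transform of the $j$-th piece by $C\tau_j^{N-l}(1+\tau_jR)^{-N-1}$. Sum over $j\ge0$. ∎

### 3.2 The solution formula

Let $p=\lambda^2+\alpha\lambda|\xi|^2+\kappa|\xi|^4=(\lambda+a_1|\xi|^2)(\lambda+a_2|\xi|^2)$. In the whole space, the solution map $(\nabla d,f)\mapsto(\nabla\rho,u)$ has the symbol

$$
M(\lambda,\xi)=\begin{pmatrix}\dfrac{\lambda+\alpha|\xi|^2}pI&\dfrac{\xi\xi^T}p\\[2mm]-\dfrac{\kappa|\xi|^2}pI&G\end{pmatrix},\qquad
G=\frac1{\lambda+\mu|\xi|^2}\Big(I-\frac{\nu\lambda+\kappa|\xi|^2}p\,\xi\xi^T\Big).
$$

To check this, note that $G$ acts as $\lambda/p$ on $\xi$ and as $(\lambda+\mu|\xi|^2)^{-1}$ on $\xi^\perp$.

The symbol $M$ is homogeneous of degree $-2$ in $(\lambda^{1/2},\xi)$. Its denominators do not vanish on $(\overline{\Sigma_\varepsilon}\times\mathbb R^N)\setminus\{0\}$. Hence the symbols of $D^2_\lambda M(\lambda,D)$ satisfy the multiplier condition uniformly in $\lambda$.

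Put

$$\check M(s)=\check M(\lambda,\xi',s)=\frac1{2\pi}\int_{\mathbb R}e^{is\xi_N}M(\lambda,\xi)\,d\xi_N.$$

This is continuous in $s$, since $M=O(\xi_N^{-2})$.

On the compact set $\{\lambda\in\overline{\Sigma_\varepsilon},\ \tau=1\}$, which includes $\lambda=0$, the poles of $M$ in $\xi_N$ stay in a compact subset of $\mathbb C\setminus\mathbb R$. For $\pm s\ge0$ we can therefore integrate over a fixed closed contour in $\{\pm\operatorname{Im}\xi_N\ge c\}$, with $c>0$. Differentiating under the integral and using homogeneity gives

$$|\partial^\beta_{\xi'}\partial_s^j\check M(s)|\le C_{\beta,j}\,\tau^{j-1-|\beta|}e^{-c\tau|s|},\tag{9}$$

with one-sided derivatives at $s=0$. The multiplicities of the poles play no role, so the five cases of [S1] need not be separated.

Let $J$ be the matrix that changes the signs of $v_N$ and $u_N$ in $(v,u)\in\mathbb C^{2N}$. Define $\iota:\mathbb C^{N-1}\to\mathbb C^{2N}$ by $\iota b=(0,(b,0))$, so that $\iota^T(v,u)=u'$. Then

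$$\check M(-s)=J\check M(s)J,\qquad J\iota=\iota.\tag{10}$$

The function $e^{ix'\cdot\xi'}\check M(x_N)\iota b$ is the response to a tangential force concentrated on $\partial\Omega$. It solves the homogeneous equations for $x_N>0$. By (10), its components $v_N$ and $u_N$ vanish at $x_N=0$. Its tangential velocity there is $e^{ix'\cdot\xi'}\Lambda b$, where

$$\Lambda(\lambda,\xi')=\iota^T\check M(0)\iota.$$

On vectors orthogonal to $\xi'$, which means on all vectors if $\xi'=0$, the matrix $\Lambda$ acts as $(2\mu\sqrt{|\xi'|^2+\lambda/\mu})^{-1}$. For $\xi'\neq0$, the formula for $G$ and (4) give

$$\Lambda\xi'=|\xi'|^{-1}\ell(\lambda/|\xi'|^2)\,\xi'.\tag{11}$$

By (8), $\Lambda$ is invertible on the compact set above. Homogeneity and (9) then yield

$$|\partial^\beta_{\xi'}\Lambda^{-1}|\le C_\beta\tau^{1-|\beta|}.\tag{12}$$

Extend $F:\Omega\to\mathbb C^{2N}$ to $\mathbb R^N$ by $EF(y^*)=JF(y)$, and set

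$$\mathcal U_0(\lambda)F=(M(\lambda,D)EF)|_\Omega.$$

By symmetry, the two normal components of $\mathcal U_0F$ vanish on $\partial\Omega$. By (10), the partial Fourier transform of its tangential velocity on $\partial\Omega$ is $2\int_0^\infty\iota^T\check M(-y_N)\hat F(\xi',y_N)\,dy_N$. We cancel this trace by setting $\mathcal U=\mathcal U_0+\mathcal U_1$, where

$$\widehat{\mathcal U_1(\lambda)F}(\xi',x_N)=-2\int_0^\infty\check M(x_N)\,\iota\Lambda^{-1}\iota^T\check M(-y_N)\hat F(\xi',y_N)\,dy_N.\tag{13}$$

### 3.3 Estimates

Let $k$ denote the matrix in the integrand of (13). By (9) and (12),

$$|\partial^\beta_{\xi'}\partial^j_{x_N}k|\le C\tau^{j-1-|\beta|}e^{-c\tau(x_N+y_N)}.$$

Lemma 7 with $l=0$ bounds the kernel of $D^2_\lambda\mathcal U_1$ by $C|x-y^*|^{-N}$. Lemma 6 and the multiplier theorem now give

$$\|D^2_\lambda\mathcal U(\lambda)F\|_L\le C\|F\|_L.\tag{14}$$

The map $\mathcal U:\Sigma_\vartheta\to\mathcal L(L,H^2)$ is holomorphic. Indeed, it is locally bounded, and the formulas show that its pairings with test functions are holomorphic.

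Next put $\Phi(r)=r^{1/2-N}(1+r)^{-1}$ and $\Phi_\lambda(z)=|\lambda|^{N/2}\Phi(|\lambda|^{1/2}|z|)$. Since $|\lambda|^{1/2}\le|\lambda|^{1/4}\tau^{1/2}$, Lemma 7 with $l=\frac12$ shows that

$$\text{the kernel of }\lambda^{1/2}D^1_\lambda\mathcal U_1(\lambda)\text{ is bounded by }C\Phi_\lambda(x-y^*).\tag{15}$$

Applied to (9), the same argument bounds the convolution kernel of $\lambda^{1/2}D^1_\lambda M(\lambda,D)$ by $C\Phi_\lambda$. No delta term occurs, because $\check M$ is continuous at $s=0$. Since $|x-y^*|\ge|x-y|$ and $\Phi$ is decreasing,

$$|\lambda^{1/2}D^1_\lambda\mathcal U(\lambda)F(x)|\le C\int_\Omega\Phi_\lambda(x-y)|F(y)|\,dy.\tag{16}$$

The norm $\|\Phi_\lambda\|_{L_1(\mathbb R^N)}$ is finite and independent of $\lambda$.

## 4. Proof of Theorem 2

Write $\|v\|_m=\|D^m_\lambda v\|_L$.

**Step 1: existence for $g=h=0$.** Let $(v,u)=\mathcal U(\lambda)(\nabla d,f)$. The first block of $E(\nabla d,f)$ is the gradient of the even extension of $d$. Hence, by construction,

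$$\lambda v+\nabla\operatorname{div}u=\nabla d,\qquad\lambda u-\mu\Delta u-\nu\nabla\operatorname{div}u-\kappa\nabla\operatorname{div}v=f,$$

with $v_N=0$ and $u=0$ on $\partial\Omega$. This holds first for $d,f\in C_c^\infty(\overline\Omega)$, and then for $(d,f)\in H^1\times L$ by density and (14).

Put $\rho=\lambda^{-1}(d-\operatorname{div}u)$. Then $\nabla\rho=v$, the pair $(\rho,u)$ solves (1), and (14) gives

$$\|\rho\|_3+\|u\|_2\le C(\|d\|_1+\|f\|_0).$$

**Step 2: uniqueness.** Let $(\rho,u)\in H^3\times H^2$ solve (1) with zero data. Given $\tilde f\in C_c^\infty(\Omega)$, apply Step 1 in the dual space $L_{q'}(w^{1-q'})$ to obtain a solution $(\tilde\rho,\tilde u)$ with data $(0,\tilde f,0,0)$. Integration by parts gives

$$\int_\Omega\tilde f\cdot u=\int_\Omega\big(\lambda\tilde u\cdot u+\mu\nabla\tilde u:\nabla u+\nu\operatorname{div}\tilde u\operatorname{div}u+\kappa\lambda\nabla\tilde\rho\cdot\nabla\rho\big).$$

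The right side is symmetric in the two solutions. Interchanging them shows that it is zero. Hence $u=0$, and then $\rho=0$.

**Step 3: boundary data.** Let $G_e$ and $G_o$ be $(\lambda-\Delta)^{-1}$ applied to the even and odd extension, respectively, and restricted to $\Omega$. For either operator,

$$\|G_\bullet b\|_{m+2}\le C\|b\|_m\qquad(m\ge0).\tag{17}$$

For $m=0$ this is the multiplier theorem. The general case follows by induction, because $G_\bullet$ commutes with tangential derivatives and $\partial_N^2G_\bullet b=(\lambda-\Delta')G_\bullet b-b$.

The last identity shows that $\rho_1=\partial_NG_og$ satisfies $-\partial_N\rho_1=g$ on $\partial\Omega$. By (17), $\|\rho_1\|_3\le C\|g\|_2$. Subtracting $(\rho_1,h)$ from the unknowns and applying Step 1 gives a solution operator for (1). It is holomorphic in $\lambda$ and satisfies

$$\|\rho\|_3+\|u\|_2\le C(\|d\|_1+\|f\|_0+\|g\|_2+\|h\|_2).\tag{18}$$

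To define $\mathcal A$ and $\mathcal B$ on all of $L$, we need left inverses of $D^1_\lambda$ and $D^2_\lambda$. Set

$$\Pi_\lambda(b_0,b_1,\dots,b_N)=\lambda^{1/2}G_eb_0-\sum_{j<N}\partial_jG_eb_j-\partial_NG_ob_N.$$

Even reflection shows that $\Pi_\lambda D^1_\lambda v=v$ for $v\in H^1$. By (17), $\|\Pi_\lambda b\|_{m+1}\le C\|b\|_m$.

The entries of $D^1_\lambda D^1_\lambda v$ are those of $D^2_\lambda v$, some repeated. So applying $\Pi_\lambda$ twice gives a left inverse of $D^2_\lambda$ that is uniformly bounded from $L$ to $(H^2,\|\cdot\|_2)$.

Define $(\mathcal A,\mathcal B)$ by composing the solution operator with these left inverses. By (18), $D^3_\lambda\mathcal A(\lambda)$ and $D^2_\lambda\mathcal B(\lambda)$ are uniformly bounded on $L$.

**Step 4: $\mathcal R$-bounds.** Let $T(\lambda)$ be one of $D^3_\lambda\mathcal A$, $D^2_\lambda\mathcal B$, $D^2_\lambda\mathcal U$. The uniform bounds hold for every $\varepsilon>\vartheta$. Thus Cauchy's formula

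$$(\lambda\partial_\lambda)^nT(\lambda)=\frac{n!}{2\pi i}\oint_{|z|=(\varepsilon-\vartheta)/2}T(\lambda e^z)\,\frac{dz}{z^{n+1}}$$

gives uniform bounds on $\Sigma_\varepsilon$ for these derivatives too.

Let $T_1,\dots,T_m$ belong to one of these families. Their defining formulas do not depend on $q$ or $w$. The uniform bounds with $q=2$ give

$$\Big\|\Big(\sum_j|T_jF_j|^2\Big)^{1/2}\Big\|_{L_2(w)}\le C\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_{L_2(w)}$$

for all $w\in A_2$ and all test functions $F_j$, with everything extended by zero outside $\Omega$. By extrapolation and density, the same inequality holds in $L$. By Khintchine's inequality, this is $\mathcal R$-boundedness.

This proves (i) and the first part of (ii). The $L_r$ estimate in (ii) follows from (16) and Young's inequality.

**Step 5: the functional calculus.** By Step 1 and density, $\mathcal U(\lambda)$ maps $X$ into the domain of $A$ and is a right inverse of $\lambda+A$. If $(\lambda+A)(v,u)=0$, then $v=\nabla\rho$ with $\rho=-\lambda^{-1}\operatorname{div}u\in H^3$, and Step 2 gives $(v,u)=0$. Hence

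$$(\lambda+A)^{-1}=\mathcal U(\lambda)|_X\qquad(\lambda\in\Sigma_\vartheta),$$

and (14) gives the sectorial resolvent bound.

For a test function $F$, (16) shows that $\lambda\mathcal U(\lambda)F\to0$ pointwise as $\lambda\downarrow0$, with majorant $C\mathcal MF$. So $\lambda\mathcal U(\lambda)\to0$ strongly on $L$, and $A$ is injective. Since $X$ is reflexive, $A$ has dense domain and dense range.

Let $\eta$ be bounded and holomorphic on $\{|\arg z|<\varepsilon\}$, with power decay at $0$ and $\infty$. Choose $\varepsilon'\in(\vartheta,\varepsilon)$. With the usual orientation,

$$\eta(A)=\frac1{2\pi i}\int_{\partial\Sigma_{\varepsilon'}}\eta(-\lambda)\big(\mathcal U_0(\lambda)+\mathcal U_1(\lambda)\big)\,d\lambda\quad\text{on }X.$$

By (15), the contribution of $\mathcal U_1$ has a kernel bounded by

$$C\|\eta\|_\infty\int_0^\infty t^{N/2}\,\Phi(t^{1/2}|x-y^*|)\,\frac{dt}t=C'\|\eta\|_\infty|x-y^*|^{-N}.$$

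Lemma 6 applies to it.

The contribution of $\mathcal U_0$ is, up to extension and restriction, the Fourier multiplier

$$m_\eta(\xi)=\frac1{2\pi i}\oint_\Gamma\eta(-z|\xi|^2)\,M(z,\xi/|\xi|)\,dz.$$

Here $\Gamma$ is a fixed closed contour in $\mathbb C\setminus\overline{\Sigma_{\varepsilon'}}$ around the poles $-\mu,-a_1,-a_2$. Cauchy's estimates for $\eta$ give $|\partial^\beta m_\eta(\xi)|\le C_\beta\|\eta\|_\infty|\xi|^{-|\beta|}$.

Hence $\|\eta(A)\|\le C\|\eta\|_\infty$, which proves (iii).

**Step 6: optimality.** Let $w=1$.

Suppose first that $\vartheta>\theta$. By scaling and conjugation it suffices to consider $\lambda=\lambda_*$. Formulas (9)–(11) remain valid there, because they use only $\lambda\in\Sigma_\theta$. Put

$$(v,u)=e^{ix_1}\check M(\lambda_*,e_1,x_N)\,\iota e_1,\qquad\rho=-\lambda_*^{-1}\operatorname{div}u.$$

By Lemma 4 and (11), $\Lambda e_1=0$. So $(\rho,u)$ solves (1) with zero data. It decays exponentially in $x_N$, together with all its derivatives. Also $u\not\equiv0$: otherwise (10) would give $G(\lambda_*,e_1,\xi_N)e_1=0$ for all $\xi_N$, whereas $G$ is invertible.

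Multiply $(\rho,u)$ by $\zeta(x'/R)$, where $0\ne\zeta\in C_c^\infty(\mathbb R^{N-1})$. The boundary conditions are preserved. As $R\to\infty$, the norm of the velocity is comparable to $R^{(N-1)/q}$, while the resulting data satisfy

$$\|d\|_{H^1}+\|f\|_L=O(R^{(N-1)/q-1}).$$

So the estimate in (iv) fails, and $-\lambda_*$ is an approximate eigenvalue of $A$.

If $\vartheta=\theta$, every nonzero $\lambda$ on the critical rays satisfies $p(\lambda,\xi)=0$ for some real $\xi\ne0$. The plane wave

$$(\rho,u)=e^{ix\cdot\xi}\,(1,\ i\lambda\xi/|\xi|^2)\tag{19}$$

solves the homogeneous differential equations. Multiplying it by $\zeta(x/R)$, with $0\neq\zeta\in C_c^\infty(\Omega)$, gives the same conclusion. This proves (iv).

For (v), the bounds in (i) imply (18) uniformly for $\operatorname{Re}\lambda>0$. For $\rho,u\in C_c^\infty(\Omega)$, this estimate extends by continuity to $\operatorname{Re}\lambda\ge0$.

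If $\alpha\le0$ or $\kappa\le0$, then $p(\cdot,e_1)$ has a root with $\operatorname{Re}\lambda\ge0$, and we take the wave (19) with $\xi=e_1$. If $\mu\le0$, we take $\lambda=-\mu$ and $(\rho,u)=(0,e^{ix_1}e_2)$. After cutting off by $\zeta(x/R)$, the left side of (18) is at least $cR^{N/q}$ and the right side is $O(R^{N/q-1})$. This contradiction proves (v). ∎
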